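\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\be}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\M}{\mathrm M}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sym}{\operatorname{sym}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title{Weighted inducing operators and powers of volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
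Each of $m$ people has a skill level in each of $n$ topics. Score an assignment of distinct people to a set $T$ of topics by the product of the skill levels, score a panel by the $\ell^p$-norm of the scores of its assignments, and add over all panels. We show that for $p=\infty$ these totals form a volume polynomial over every field, extending a theorem of Eur, Nepal, and Qin from zero-one skill levels to arbitrary ones. The polynomial is Lorentzian for every $p\ge 1$, but we show that in characteristic zero it can fail to be a volume polynomial for each $1<p<\infty$. This gives a negative answer to their question on coefficientwise powers of volume polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix a matrix $a=(a_{ij})\in\RR_{\ge0}^{m\times n}$ and an exponent $1\le p\le\infty$, and write $[m]=\{1,\dotsc,m\}$. For $T\subseteq[n]$, define the weighted matching statistic
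\[
C_T(a,p):=\sum_{B\subseteq[m],\ |B|=|T|}\ \Big\|\Big(\prod_{t\in T}a_{\mu(t),t}\Big)_{\mu\colon T\to B\text{ bijective}}\Big\|_{\ell^p},
\]
and for $0\le r\le m$ let $f_{a,p,r}:=\sum_{|T|=r}C_T(a,p)\prod_{t\in T}y_t$. When $a$ is a zero-one matrix, $C_T(a,1)$ counts the matchings of $T$ into $[m]$, and $C_T(a,\infty)$ counts the sets $B$ that can be matched to $T$. For such $a$, Eur, Nepal, and Qin proved that $f_{a,\infty,r}$ is a realizable volume polynomial over every field \cite[Theorem~1.1]{ENQ}. We remove the hypothesis on $a$, and we determine in characteristic zero the exponents for which the result persists.

\begin{thm}\label{thm:stat}
\leavevmode
\begin{enumerate}
\item The polynomial $f_{a,p,r}$ is Lorentzian.
\item If $p\in\{1,\infty\}$, then $f_{a,p,r}$ is a volume polynomial over every field, and it is realizable when $a$ is rational.
\item For each $1<p<\infty$ there is a zero-one matrix $a$ such that $f_{a,p,m}$ is not a volume polynomial over any field of characteristic zero.
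\end{enumerate}
\end{thm}

Here a \emph{realizable volume polynomial} is a nonnegative rational multiple of $\int_Y(\sum_j y_jD_j)^{\dim Y}$ for semiample divisors $D_j$ on a projective variety $Y$, and a \emph{volume polynomial} is a limit of realizable ones \cite{GHMSW}. Volume polynomials are Lorentzian \cite[Theorem~4.6]{BH}; see \cite{Huh} for a survey. As in \cite{ENQ}, the statistic comes from a linear operator.

\smallskip
\noindent\textbf{Notation.} For $\alpha\in\ZZ_{\ge0}^m$, put $\alpha!=\prod_i\alpha_i!$ and $x^{[\alpha]}=x^\alpha/\alpha!$. For $w\in\ZZ_{\ge0}^{m\times n}$, put $w!=\prod w_{ij}!$ and $a^w=\prod a_{ij}^{w_{ij}}$, with $0^0=1$. An empty maximum is zero.

\begin{defn}
Let $W(\alpha,\beta)$ be the set of $w\in\ZZ_{\ge0}^{m\times n}$ with row sums $\alpha$ and column sums $\beta$. The \emph{weighted inducing operator} $\mathcal I_{a,p}\colon\RR[x_1,\dotsc,x_m]\to\RR[y_1,\dotsc,y_n]$ is the linear map $x^{[\alpha]}\mapsto\sum_\beta c_p(\alpha,\beta)\,y^{[\beta]}$, where
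\[
c_p(\alpha,\beta):=\Big(\sum_{w\in W(\alpha,\beta)}\frac{\beta!}{w!}\,(a^w)^p\Big)^{1/p}\quad(p<\infty),
\qquad
c_\infty(\alpha,\beta):=\max_{w\in W(\alpha,\beta)}a^w .
\]
\end{defn}

The operator $\mathcal I_{a,1}$ is the substitution $f(x)\mapsto f(ay)$. If $a$ is the incidence matrix of a set system $\mathcal S$, then $\mathcal I_{a,\infty}$ is the inducing operator $\mathcal I_{\mathcal S}$ of \cite{ENQ}. Up to scalars, the operators $\mathcal I_{a,p}$ then form the path between these two that appears in the proof of \cite[Proposition~3.2]{ENQ}. The following theorem contains \cite[Theorem~1.3]{ENQ} as the case of zero-one $a$ and $p=\infty$.

\begin{thm}\label{thm:op}
\leavevmode
\begin{enumerate}
\item The operator $\mathcal I_{a,p}$ preserves Lorentzian polynomials.
\item If $p\in\{1,\infty\}$, then $\mathcal I_{a,p}$ preserves volume polynomials over every field, and it preserves the realizable ones when $a$ is rational.
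\item For each $1<p<\infty$ there is a zero-one matrix $a$ such that $\mathcal I_{a,p}(x_1\dotsm x_m)$ is not a volume polynomial over any field of characteristic zero.
\end{enumerate}
\end{thm}

Part (1) follows from the argument of \cite[Proposition~3.2]{ENQ}, and the case $p=1$ of part (2) is standard. The new assertions are the weighted case $p=\infty$ and part (3).

For $f=\sum c_\alpha x^{[\alpha]}$ with $c_\alpha\ge0$, let $f^{(q)}:=\sum_{c_\alpha>0}c_\alpha^q\,x^{[\alpha]}$. If $f$ is Lorentzian and $0\le q\le1$, then $f^{(q)}$ is Lorentzian \cite[Proposition~3.25]{BH}. Question~3.3 of \cite{ENQ} asks whether volume polynomials have the same property. Part (3) rests on the following answer.

\begin{thm}\label{thm:power}
Let $\kk$ be a field of characteristic zero, and let $0\le q\le1$. Then $f^{(q)}$ is a volume polynomial over $\kk$ for every realizable volume polynomial $f$ over $\kk$ if and only if $q\in\{0,1\}$. For each $0<q<1$, some product $f$ of four linear forms with nonnegative integer coefficients is a counterexample.
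\end{thm}

In positive characteristic we obtain these counterexamples only conditionally; see Remark~\ref{rem:char}. We prove parts (1) and (2) of Theorem~\ref{thm:op} in Section~\ref{sec:symbol}, and Theorem~\ref{thm:power} in Sections~\ref{sec:HR} and~\ref{sec:power}.

We use the following known facts. The set of realizable volume polynomials is unchanged by field extensions \cite[Proposition~2.10]{GHMSW}. It is closed under nonnegative rational linear substitutions, partial derivatives, and taking the multi-affine part \cite[Theorem~1.3 and Corollary~3.3]{GHMSW}, and hence so is the set of volume polynomials. The multi-affine part of a Lorentzian polynomial is Lorentzian \cite[Corollary~3.5]{BH}.

\begin{proof}[Proof of Theorem~\ref{thm:stat} and Theorem~\ref{thm:op}(3) from the other statements]
The elementary symmetric polynomial $e_r(x)$ is realizable over every field, as the multi-affine part of $(x_1+\dotsb+x_m)^r/r!$. The multi-affine part of $\mathcal I_{a,p}(e_r)$ is $f_{a,p,r}$. Thus parts (1) and (2) of Theorem~\ref{thm:op} imply those of Theorem~\ref{thm:stat}, and Theorem~\ref{thm:stat}(3) implies Theorem~\ref{thm:op}(3).

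It remains to prove Theorem~\ref{thm:stat}(3), and we may work over $\CC$. Let $q=1/p$. Theorem~\ref{thm:power} gives $f=\prod_{i=1}^4\sum_{j=1}^n b_{ij}y_j$ with $b_{ij}\in\ZZ_{\ge0}$ such that $f^{(q)}$ is not a volume polynomial. The coefficient of $y^{[\beta]}$ in $f$ is the permanent of the matrix $b_\beta$ in which column $j$ of $b$ occurs $\beta_j$ times.

We may assume that the multi-affine part of $f^{(q)}$ is not a volume polynomial either. Indeed, repeat each column of $b$ exactly $R$ times, take the multi-affine part of the resulting power, and substitute $y_j/R$ for each copy of $y_j$. This gives $\sum_\beta\per(b_\beta)^q\prod_j\binom R{\beta_j}(y_j/R)^{\beta_j}$, which tends to $f^{(q)}$ as $R\to\infty$.

Let $K=\{(i,j,l):i\in[4],\ j\in[n],\ 1\le l\le b_{ij}\}$. Form a bipartite graph with rows $[4]\sqcup\{r_c:c\in K\}$ and columns $[n]\sqcup K$ by including the path $i,\,c,\,r_c,\,j$ for each $c=(i,j,l)\in K$. Let $a$ be its zero-one matrix, so that $m=4+|K|$. For a four-element set $T\subseteq[n]$, a perfect matching of $T\sqcup K$ to the rows uses either the middle edge or both outer edges of each path. There are therefore $\per(b_T)$ such matchings. Hence $(\prod_{c\in K}\partial_{y_c})f_{a,p,m}$ is the multi-affine part of $f^{(q)}$, and $f_{a,p,m}$ is not a volume polynomial.
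\end{proof}

\begin{eg}
For $a=\left(\begin{smallmatrix}1&2&0\\3&1&1\end{smallmatrix}\right)$ we have
\[
\mathcal I_{a,p}(x_1x_2)=2^{1/p}\big(3y_1^{[2]}+2y_2^{[2]}\big)+(1+6^p)^{1/p}y_1y_2+y_1y_3+2y_2y_3 .
\]
At $p=1$ this is $(y_1+2y_2)(3y_1+y_2+y_3)$. At $p=\infty$ the coefficient $C_{\{1,2\}}(a,\infty)=6$ is the score of the better of two assignments. Since $a_{11}a_{22}\ne a_{12}a_{21}$, the weights cannot be removed by rescaling the variables.
\end{eg}

The operator $\mathcal I_{a,\infty}$ is a polynomial counterpart of the induction of M-convex functions through a weighted bipartite graph \cite{KMT}. The effect of operators with Lorentzian symbols on supports is studied in \cite{Corr}. The proof in \cite{ENQ} uses the theorem of Eur and Larson that the exponential generating function of a linearly realizable polymatroid is a realizable volume polynomial \cite[Corollary~1.4 and Remark~3.21]{EL}. That theorem only produces normalized coefficients $0$ and $1$, and Theorem~\ref{thm:induced} below is a weighted extension of it.

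For Theorem~\ref{thm:power} we need an inequality that goes beyond the Lorentzian property. Such inequalities were recently obtained by Huh, Micha{\l}ek, Wang, and Xiao \cite{HMWX} and by Zeng \cite{Zeng}. We follow Zeng, who used the Hodge--Riemann relations in degree two to exhibit Lorentzian quartics that are not volume polynomials. We need a version of that inequality which does not deteriorate as the number of variables grows. We apply it to Riemann sums of oscillating integrals, and find that $(2\cosh(t/2))^q$ would have to be holomorphic at its branch point $\pi\ii$.

\section{The symbol of $\mathcal I_{a,p}$}\label{sec:symbol}

Fix $\kappa\in\ZZ_{\ge0}^m$. Let $T$ be a degree-preserving linear operator from the span of the $x^\alpha$ with $\alpha\le\kappa$ to $\RR[y]$. Up to a constant factor, its \emph{symbol} in the sense of \cite{BB} is
\[
\sym_T(y,u):=\sum_{0\le\alpha\le\kappa}T(x^{[\alpha]})\,u^{[\kappa-\alpha]}.
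\]

\begin{prop}[{\cite[Theorem~3.2]{BH}, \cite[Theorem~1.12]{GHMSW}}]\label{prop:symbol}
If $\sym_T$ is Lorentzian, then $T$ preserves Lorentzian polynomials. If $\sym_T$ is a realizable volume polynomial over $\kk$, then $T$ preserves realizable volume polynomials over $\kk$.
\end{prop}

The symbol of $\mathcal I_{a,\infty}$ will be a special case of the following construction.

\begin{thm}\label{thm:induced}
Let $\M$ be a matroid of rank $r$ on $[m]$ that is linearly realizable over $\kk$, and let $a\in\QQ_{\ge0}^{m\times n}$. For a sequence $j_1,\dotsc,j_r$ in which each $j\in[n]$ occurs $\beta_j$ times, put
\[
\nu(\beta):=\max\big\{a_{i_1j_1}\dotsm a_{i_rj_r}:\{i_1,\dotsc,i_r\}\text{ is a basis of }\M\big\}.
\]
Then $\sum_{|\beta|=r}\nu(\beta)\,y^{[\beta]}$ is a realizable volume polynomial over $\kk$.
\end{thm}

\begin{proof}[Proof of parts (1) and (2) of Theorem~\ref{thm:op}]
For $p<\infty$, the multinomial theorem gives
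\[
\sym_{\mathcal I_{a,p}}=g^{(1/p)},\qquad\text{where}\quad g=\prod_{i=1}^m\frac1{\kappa_i!}\Big(u_i+\sum_j a_{ij}^p\,y_j\Big)^{\kappa_i}.
\]
This symbol is Lorentzian by \cite[Proposition~3.25]{BH}. For $p=1$ and rational $a$, it is realized by divisors on a product of projective spaces.

For $p=\infty$ and rational $a$, apply Theorem~\ref{thm:induced} to the free matroid on $\{(i,k):i\in[m],\ 1\le k\le\kappa_i\}$, with one column for each of the variables $y_j$ and $u_i$. Give row $(i,k)$ the entry $a_{ij}$ in column $y_j$, the entry $1$ in column $u_i$, and $0$ elsewhere. An assignment that contributes to $y^{[\beta]}u^{[\kappa-\alpha]}$ sends $\kappa_i-\alpha_i$ rows of type $i$ to $u_i$. The remaining rows determine an element of $W(\alpha,\beta)$, and every element arises in this way. The resulting polynomial is therefore $\sym_{\mathcal I_{a,\infty}}$.

Since $\kappa$ is arbitrary, Proposition~\ref{prop:symbol} applies. The assertions for real $a$ and for non-realizable volume polynomials follow by taking limits.
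\end{proof}

To prove Theorem~\ref{thm:induced}, we match a weighted B\'ezout bound with the duality theorem for weighted matroid intersection. For a free matroid and zero-one $a$, this reduces to Postnikov's computation of mixed volumes of coordinate simplices by counting solutions of linear systems \cite[Section~9]{Pos}.

\begin{prop}[Frank \cite{Frank}]\label{prop:frank}
Let $\M_1$ and $\M_2$ be matroids on a finite set $E$ that have a common basis, and let $c\colon E\to\RR$. Then one can write $c=c_1+c_2$ so that the maximum $c$-weight of a common basis is the maximum $c_1$-weight of a basis of $\M_1$ plus the maximum $c_2$-weight of a basis of $\M_2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
We may assume that $\kk$ is algebraically closed and, after scaling, that $a$ is an integer matrix. Realize $\M$ by linear forms $\ell_1,\dotsc,\ell_m$ on $L=\mathbb A^r$. Let $\Lambda_j$ be the span of $1$ and the powers $\ell_i^{a_{ij}}$ for $i\in[m]$. Let $Y$ be the closure in $\mathbb P^r\times\prod_j\mathbb P(\Lambda_j^\vee)$ of the graph of the morphism $L\to\prod_j\mathbb P(\Lambda_j^\vee)$. Then $L$ is open in $Y$, and $\Lambda_j$ is a basepoint-free linear system on $Y$, say of class $D_j$. We show that $\delta:=\int_YD_{j_1}\dotsm D_{j_r}$ equals $\nu(\beta)$.

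Suppose that $\nu(\beta)>0$ is attained at $(i_1,\dotsc,i_r)$. The members $\ell_{i_k}^{a_{i_kj_k}}\in\Lambda_{j_k}$ meet in $L$ only at the origin, with multiplicity $\nu(\beta)$. Because the $D_j$ are basepoint-free, the rest of their intersection contributes nonnegatively to $\delta$ \cite[Theorem~12.2]{Ful}. Thus $\delta\ge\nu(\beta)$.

For the reverse inequality, take general $g_k\in\Lambda_{j_k}$. Their divisors have finitely many common points, none of them in $Y\setminus L$. Hence $\delta$ is the length of the subscheme $\{g_1=\dotsb=g_r=0\}$ of $L$. Given positive integers $d_1,\dotsc,d_m$, choose a basis $B$ of $\M$ that minimizes $d^B:=\prod_{b\in B}d_b$. By minimality, each $\ell_i$ is a linear combination of those $\ell_b$ with $b\in B$ and $d_b\le d_i$. The substitution $\ell_b=z_b^{d_b}$ for $b\in B$ is finite and flat of degree $d^B$, and it turns $g_k$ into a polynomial of degree at most $\max_ia_{ij_k}d_i$. B\'ezout's inequality gives
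\begin{equation}\label{eq:bezout}
\delta\le\frac{\prod_{k=1}^r\max_i\,a_{ij_k}d_i}{\min_Bd^B}.
\end{equation}
By homogeneity and continuity, \eqref{eq:bezout} holds for all positive real $d_i$.

Let $\varepsilon>0$, and let $\nu_\varepsilon$ be defined like $\nu$ from the entries $a_{ij}+\varepsilon$. On $E=[m]\times[r]$, let $\M_1$ be the matroid realized by $(i,k)\mapsto\ell_i$, and let $\M_2$ be the matroid whose bases contain one element of each $[m]\times\{k\}$. For $c(i,k)=\log(a_{ij_k}+\varepsilon)$, the maximum weight of a common basis is $\log\nu_\varepsilon(\beta)$. Split $c=c_1+c_2$ as in Proposition~\ref{prop:frank}, and define $d_i$ by $-\log d_i=\max_kc_1(i,k)$. The maximum $c_1$-weight of a basis of $\M_1$ is then $-\log\min_Bd^B$. Moreover $a_{ij_k}d_i\le\exp c_2(i,k)$, so the numerator in \eqref{eq:bezout} is at most the exponential of the maximum $c_2$-weight of a basis of $\M_2$. Therefore $\delta\le\nu_\varepsilon(\beta)$, and we let $\varepsilon\to0$.
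\end{proof}

\begin{rem}
The case $p=\infty$ of Theorem~\ref{thm:op}(2) allows diminishing returns. Given sequences $a_{ij}(1)\ge a_{ij}(2)\ge\dotsb\ge0$, one may replace each factor $a_{ij}^{w_{ij}}$ of $a^w$ by $a_{ij}(1)\dotsm a_{ij}(w_{ij})$. To obtain the symbol, apply Theorem~\ref{thm:induced} over $\overline\kk$ to the direct sum, over $i\in[m]$, of the uniform matroids of rank $\kappa_i$ on $\{(i,j,k):0\le j\le n,\ 1\le k\le\kappa_i\}$. The only nonzero entry of row $(i,j,k)$ is $a_{ij}(k)$ in column $y_j$ if $j\ge1$, and $1$ in column $u_i$ if $j=0$. Zero-one sequences give the restricted matchings of \cite[Remark~2.4]{ENQ}.
\end{rem}

\section{A Hodge--Riemann inequality}\label{sec:HR}

Let $F$ be a Lorentzian quartic in variables indexed by a finite set $\Sigma$. Let $V$ be the complex vector space with basis $(D_\sigma)_{\sigma\in\Sigma}$, with the conjugation that fixes this basis. Define a linear map $\deg\colon\Sym^4V\to\CC$ by $\deg(D_{\sigma_1}\dotsm D_{\sigma_4})=\partial_{\sigma_1}\dotsm\partial_{\sigma_4}F$. Fix $H=\sum_\sigma h_\sigma D_\sigma$ with all $h_\sigma>0$, and assume that $\deg(H^2D_\sigma D_\rho)>0$ for all $\sigma,\rho\in\Sigma$. For $\lambda\in V$, put
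\begin{equation}\label{eq:norm}
\|\lambda\|_{\sigma,\rho}^2:=\frac{2\,|\deg(HD_\sigma D_\rho\lambda)|^2}{\deg(H^2D_\sigma D_\rho)}-\deg(D_\sigma D_\rho\lambda\bar\lambda).
\end{equation}
This is the form $\deg(D_\sigma D_\rho\lambda\bar\lambda)$ with its sign reversed on the orthogonal complement of $H$. Since $F$ is Lorentzian, $\|\cdot\|_{\sigma,\rho}$ is a seminorm. We obtain a seminorm on $\Sym^3V$ by setting
\[
\|\Theta\|^2:=\inf\Big\{\sum_{\sigma,\rho}\frac{\|\lambda_{\sigma\rho}\|^2_{\sigma,\rho}}{h_\sigma h_\rho}\ :\ \Theta=\sum_{\sigma,\rho}D_\sigma D_\rho\lambda_{\sigma\rho}\text{ in }\Sym^3V\Big\}.
\]
We write $\Theta\equiv\Theta'$ if $\|\Theta-\Theta'\|=0$. For instance, $D_\sigma D_\rho\lambda\equiv0$ whenever $\deg(D_\sigma D_\rho\lambda\lambda')=0$ for all $\lambda'\in V$.

\begin{prop}\label{prop:HR}
If $F$ is a volume polynomial over $\CC$, then $\deg(\gamma\bar\gamma)\ge-7\,\|H\gamma\|^2$ for every $\gamma\in\Sym^2V$.
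\end{prop}

The forms \eqref{eq:norm} and the use of the Lefschetz decomposition below are as in \cite{Zeng}. The main theorem there involves the square of the sum of the numbers $\|\lambda_{\sigma\rho}\|_{\sigma,\rho}/\sqrt{h_\sigma h_\rho}$, whereas we need the sum of their squares. The improvement comes from the next lemma.

\begin{lem}\label{lem:bessel}
Let $Q$ be a symmetric bilinear form with at most one positive eigenvalue on a real vector space containing vectors $D_\sigma$. Suppose that $Q(D_\sigma,D_\rho)>0$ for all $\sigma,\rho$, and let $H=\sum h_\sigma D_\sigma$ with $h_\sigma>0$. Then every vector $\xi$ satisfies
\[
\sum_\sigma h_\sigma\frac{Q(\xi,D_\sigma)^2}{Q(H,D_\sigma)}\le\frac{2Q(\xi,H)^2}{Q(H,H)}-Q(\xi,\xi).
\]
\end{lem}

\begin{proof}
If $Q(\xi,H)=0$, then adding $cH$ to $\xi$ adds $c^2Q(H,H)$ to both sides. So assume $Q(\xi,H)=0$, and call the left side $S$. Put $c_\sigma=Q(\xi,D_\sigma)/Q(H,D_\sigma)$ and $\eta=\sum h_\sigma c_\sigma D_\sigma$. Then $Q(\xi,\eta)=S$ and $Q(\eta,H)=0$, and
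\[
-Q(\eta,\eta)\le\sum_{\sigma,\rho}h_\sigma h_\rho\frac{c_\sigma^2+c_\rho^2}2\,Q(D_\sigma,D_\rho)=S.
\]
The Cauchy--Schwarz inequality for $-Q$ on $H^\perp$ gives $S^2\le-Q(\xi,\xi)\,S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HR}]
Fix an expression $H\gamma=\sum D_\sigma D_\rho\lambda_{\sigma\rho}$, and let $A=\sum\|\lambda_{\sigma\rho}\|^2_{\sigma,\rho}/(h_\sigma h_\rho)$. We must show that $\deg(\gamma\bar\gamma)\ge-7A$. Both sides are sums of a contribution from the real parts and one from the imaginary parts, so we may assume that $\gamma$ and the $\lambda_{\sigma\rho}$ are real. Both sides are also continuous and homogeneous of degree one in $F$. By resolving singularities and perturbing, we may thus assume that the $D_\sigma$ are ample classes on a smooth complex projective fourfold $Y$ and that $\deg=\int_Y$. The Hodge index theorem on complete intersection surfaces shows that any product of two ample classes defines a form on $H^{1,1}(Y,\RR)$ with at most one positive eigenvalue. In particular, \eqref{eq:norm} defines a seminorm on this larger space.

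Take the Lefschetz decomposition $\gamma=\gamma_0+H\xi+cH^2$ in $H^{2,2}(Y,\RR)$, where $H\gamma_0=0$ and $H^3\xi=0$. Put $Z=-\deg(H^2\xi^2)\ge0$. The Hodge--Riemann relations give $\deg(\gamma_0^2)\ge0$ \cite[Chapter~6]{Voi}, and hence $\deg(\gamma^2)\ge-Z$. It remains to prove $Z\le7A$.

Apply Lemma~\ref{lem:bessel} first to the forms defined by the $HD_\sigma$, and then to the form defined by $H^2$. We get
\[
\sum_{\sigma,\rho}h_\sigma h_\rho\frac{\deg(HD_\sigma D_\rho\xi)^2}{\deg(H^2D_\sigma D_\rho)}
\le2\sum_\sigma h_\sigma\frac{\deg(H^2D_\sigma\xi)^2}{\deg(H^3D_\sigma)}+Z\le3Z.
\]
It follows that $\sum h_\sigma h_\rho\|\xi\|^2_{\sigma,\rho}\le7Z$. Finally, two applications of the Cauchy--Schwarz inequality give
\[
Z=-\deg(H\gamma\xi)=-\sum_{\sigma,\rho}\deg(D_\sigma D_\rho\lambda_{\sigma\rho}\xi)
\le\sum_{\sigma,\rho}\|\lambda_{\sigma\rho}\|_{\sigma,\rho}\|\xi\|_{\sigma,\rho}\le\sqrt{7AZ}.\qedhere
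\]
\end{proof}

\section{Powers of volume polynomials}\label{sec:power}

Fix $0<q<1$. For distinct $i,j\in[4]$ and $t\in\RR$, let
\[
v_{ij}(t):=e^{t/2}\be_i+e^{-t/2}\be_j\in\RR^4_{\ge0}.
\]
Among the edges of the complete graph on $[4]$, call $12$, $34$, $14$, $32$ the \emph{sides} and $13$, $24$ the \emph{diagonals}, oriented as written. For a positive integer $N$, let $\Sigma_N$ be the set of pairs $(\epsilon,t)$ with $t\in\frac1N\ZZ$, where either $\epsilon$ is a side and $|t|\le N$, or $\epsilon$ is a diagonal and $|t|\le2N$. Put
\[
f_N:=\prod_{i=1}^4\ \sum_{(\epsilon,t)\in\Sigma_N}v_\epsilon(t)_i\,y_{\epsilon,t}.
\]

\begin{prop}\label{prop:counter}
For some $N$, the quartic $f_N^{(q)}$ is not a volume polynomial over $\CC$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
All fields of characteristic zero have the same volume polynomials, and these form a closed cone. We may therefore perturb the coefficients of the four factors of $f_N$ to nonnegative rational numbers and clear denominators. The resulting product is realizable on $(\mathbb P^1)^4$ and is the required counterexample for $0<q<1$.

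The case $q=1$ is trivial, and the case $q=0$ combines known results. The support of a nonzero realizable $f$ is an algebraic polymatroid over $\kk$ \cite[Proposition~5.4]{GHMSW}. In characteristic zero, taking differentials realizes it linearly over an extension field \cite{Ing}. By the theorem of Eur and Larson quoted in the introduction, $f^{(0)}$ is realizable over that field, and hence over $\kk$.
\end{proof}

We now use the notation of Section~\ref{sec:HR} for $F=f_N^{(q)}$. Write $D_\epsilon^t$ for the basis vector indexed by $(\epsilon,t)$, and put $D_{ji}^t=D_{ij}^{-t}$. Then
\[
\deg\big(D_{\epsilon_1}^{t_1}\dotsm D_{\epsilon_4}^{t_4}\big)=P_{\epsilon_1\dotsm\epsilon_4}(t_1,\dotsc,t_4):=\per\big(v_{\epsilon_1}(t_1),\dotsc,v_{\epsilon_4}(t_4)\big)^q .
\]
Let $\omega>0$ and $0<\theta\le1$ be parameters, and put
\[
h(t)=e^{-t^2},\qquad\tilde h(t)=e^{-t^2/4},\qquad g(t)=e^{\ii\omega t}h(t).
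\]
Let $\int_N$ denote $\frac1N$ times the sum over those values of the variable that are allowed in $\Sigma_N$. Define
\[
X_\epsilon=\int_Ng(t)D_\epsilon^t\quad\text{and}\quad H_\epsilon=\int_Nh(t)D_\epsilon^t\quad\text{for sides},\qquad
H_\epsilon=\theta\int_N\tilde h(t)D_\epsilon^t\quad\text{for diagonals},
\]
and let $H$ be the sum of the six $H_\epsilon$.

\begin{lem}\label{lem:kernel}
\leavevmode
\begin{enumerate}
\item Each $P_{\epsilon_1\dotsm\epsilon_4}$ extends holomorphically to the region $\sum_l|\operatorname{Im}t_l|<\pi$, where its absolute value is at most $16\exp(\frac12\sum_l|\operatorname{Re}t_l|)$.
\item There is an absolute constant $c>0$ such that $\deg(H^2D_\epsilon^sD_{\epsilon'}^t)\ge c\,e^{-(|s|+|t|)/2}$.
\item For distinct $i,j,l\in[4]$, we have $D_{ij}^sD_{jl}^tD_\sigma\equiv e^{qs/2}D_{ij}^sD_{il}^{s+t}D_\sigma$ whenever all the indices lie in $\Sigma_N$.
\end{enumerate}
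\end{lem}

\begin{proof}
(1) The permanent is either identically zero or a sum of at most $16$ terms of the form $e^{(\pm t_1\pm t_2\pm t_3\pm t_4)/2}$. In the given region each term has positive real part.

(2) Choose an endpoint of $\epsilon$ and a different endpoint of $\epsilon'$, and cover each of the two remaining vertices by a side. If the parameters of these sides lie in $[-1,1]$, then the permanent has a term of size at least $e^{-(|s|+|t|+2)/2}$. The total weight in $H$ of such parameters is at least $2/e$ on each side.

(3) Identify a vector $v$ with the linear form $\sum v_iz_i$. The permanent of four vectors is the coefficient of $z_1z_2z_3z_4$ in their product. Modulo the squares of the $z_i$, we have
\[
v_{ij}(s)\,v_{jl}(t)=e^{(s+t)/2}z_iz_j+e^{(s-t)/2}z_iz_l+e^{-(s+t)/2}z_jz_l=e^{s/2}\,v_{ij}(s)\,v_{il}(s+t).
\]
Taking $q$-th powers of permanents, we see that $\lambda=D_{jl}^t-e^{qs/2}D_{il}^{s+t}$ satisfies $\deg(D_{ij}^sD_\sigma\lambda\lambda')=0$ for all $\lambda'\in V$.
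\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Suppose that $f_N^{(q)}$ is a volume polynomial for every $N$. Let $\gamma_1=X_{12}X_{34}$ and $\gamma_2=X_{14}X_{32}$.

\smallskip
\emph{Step 1: the inequality for fixed $N$.}
The transpositions $(1\,3)$ and $(2\,4)$ of the vertices preserve $\deg$ and $H$, and each of them exchanges $\gamma_1$ and $\gamma_2$. Proposition~\ref{prop:HR}, applied to $\gamma_1\pm\gamma_2$, therefore gives
\begin{equation}\label{eq:main}
|\operatorname{Re}\deg(\gamma_1\bar\gamma_2)|\le\deg(\gamma_1\bar\gamma_1)+14\,\|H\gamma_1\|^2 .
\end{equation}
The permutation $(1\,3)(2\,4)$ fixes $\gamma_1$ and exchanges opposite sides, so
\begin{equation}\label{eq:split}
\|H\gamma_1\|\le2\|H_{12}\gamma_1\|+2\|H_{14}\gamma_1\|+\|H_{13}\gamma_1\|+\|H_{24}\gamma_1\|.
\end{equation}
For $\epsilon\in\{12,13,24\}$, expand the factors $H_\epsilon$ and $X_{34}$ of $H_\epsilon\gamma_1$, and keep $X_{12}$ intact. Since $|g|=h$, the definition of the seminorm gives
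\begin{align}
\|H_{12}\gamma_1\|^2&\le\int_N\int_Nh(s)h(v)\,\|X_{12}\|^2_{(12,s),(34,v)},\label{eq:A}\\
\|H_\epsilon\gamma_1\|^2&\le\theta\int_N\int_N\tilde h(s)h(v)\,\|X_{12}\|^2_{(\epsilon,s),(34,v)}\qquad(\epsilon=13,\,24).\label{eq:B}
\end{align}

For the remaining term, put $s=z-v$ and $t=z-u$. Lemma~\ref{lem:kernel}(3), with $(i,j,l)=(1,4,3)$ and then with $(i,j,l)=(2,1,4)$, gives
\[
D_{12}^uD_{34}^vD_{14}^z\equiv e^{qz/2}D_{12}^uD_{13}^sD_{14}^z\equiv e^{qt/2}D_{12}^uD_{13}^sD_{24}^t .
\]
The indices lie in $\Sigma_N$ because $|s|,|t|\le2N$. The map $(u,v,z)\mapsto(u,s,t)$ is an automorphism of the lattice $(\frac1N\ZZ)^3$. Hence $H_{14}\gamma_1\equiv\int_N\int_ND_{13}^sD_{24}^t\lambda_{s,t}$, where
\[
\lambda_{s,t}=e^{qt/2}e^{\ii\omega(t-s)}\int_Ne^{2\ii\omega u}\,b_{s,t}(u)D_{12}^u,\qquad b_{s,t}(u)=h(u)\,h(u+t-s)\,h(u+t),
\]
and the sum is restricted to $|u|,|u+t-s|,|u+t|\le N$. The key point is that the frequency has doubled. We obtain
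\begin{equation}\label{eq:C}
\|H_{14}\gamma_1\|^2\le\theta^{-2}\int_N\int_N\frac{\|\lambda_{s,t}\|^2_{(13,s),(24,t)}}{\tilde h(s)\tilde h(t)} .
\end{equation}
Since $u^2+s^2+t^2\le4(u^2+v^2+z^2)$, we also have
\begin{equation}\label{eq:gauss}
b_{s,t}(u)\le e^{-(u^2+s^2+t^2)/4}.
\end{equation}

\smallskip
\emph{Step 2: the limit $N\to\infty$.}
Keep $\omega$ and $\theta$ fixed. By Lemma~\ref{lem:kernel}(1), every degree occurring above is a Riemann sum of a continuous function with Gaussian decay. It converges to the corresponding integral, locally uniformly in the remaining parameters. By Lemma~\ref{lem:kernel}(2), the same convergence holds for the seminorms \eqref{eq:norm}.

Lemma~\ref{lem:kernel} and \eqref{eq:gauss} also bound the summands in \eqref{eq:A}, \eqref{eq:B}, and \eqref{eq:C} by a Gaussian function of the two outer variables, uniformly in $N$. In \eqref{eq:C}, for example, the summand is at most a constant times $e^{-(s^2+t^2)/4+3(|s|+|t|)}$. By dominated convergence, the three right-hand sides converge to the expressions obtained by replacing every $\int_N$, including those in $H$, by an integral over $\RR$. From now on the notation refers to these limits.

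\smallskip
\emph{Step 3: shifting contours.}
Fix $\tau=9\pi/10$, and let $C$ denote constants that are independent of $\omega$ and $\theta$. Let $b$ be a product of one, two, or three real translates of $h$, and let $\Omega>0$. Put
\[
\lambda=\int e^{\ii\Omega u}b(u)D_{12}^u\,du\qquad\text{and}\qquad M=\int b(u)e^{|u|/2}\,du .
\]
We claim that
\begin{equation}\label{eq:shift}
\|\lambda\|^2_{(\epsilon,s),(\epsilon',t)}\le CM^2e^{2(|s|+|t|)}\cdot
\begin{cases}e^{-\tau\Omega}&\text{for every }\epsilon,\\ e^{-2\tau\Omega}&\text{for }\epsilon=12.\end{cases}
\end{equation}
Indeed, $b$ is entire and $|b(u+\ii y)|\le e^{3y^2}b(u)$. In $\deg(HD_\epsilon^sD_{\epsilon'}^t\lambda)$, Lemma~\ref{lem:kernel}(1) allows us to move the contour of $u$ to $\RR+\ii\tau$. This bounds the absolute value by $CMe^{(|s|+|t|)/2}e^{-\tau\Omega}$. By Lemma~\ref{lem:kernel}(2), the first term of \eqref{eq:norm} then satisfies the stronger bound in \eqref{eq:shift}. The second term is the negative of
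\[
\iint e^{\ii\Omega(u-u')}b(u)b(u')\,P_{\epsilon,\epsilon',12,12}(s,t,u,u')\,du\,du'.
\]
Moving $u$ to $\RR+\ii\tau/2$ and $u'$ to $\RR-\ii\tau/2$ bounds its absolute value by $CM^2e^{(|s|+|t|)/2}e^{-\tau\Omega}$. If $\epsilon=12$, this term vanishes, because three of the four vectors are supported on two coordinates. This proves the claim.

Apply \eqref{eq:shift} to \eqref{eq:A} and \eqref{eq:B} with $b=h$ and $\Omega=\omega$. Apply it to \eqref{eq:C} with $b=b_{s,t}$ and $\Omega=2\omega$, where \eqref{eq:gauss} gives $M^2\le Ce^{-(s^2+t^2)/2}$. The outer integrals converge, and \eqref{eq:split} yields
\begin{equation}\label{eq:cost}
\limsup_{N\to\infty}\|H\gamma_1\|^2\le C\big(e^{-2\tau\omega}+\theta e^{-\tau\omega}+\theta^{-2}e^{-2\tau\omega}\big).
\end{equation}

\smallskip
\emph{Step 4: the contradiction.}
Let $\phi(t)=(2\cosh(t/2))^q$, which is holomorphic for $|\operatorname{Im}t|<\pi$. Expanding the permanents gives
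\begin{align*}
\deg(D_{12}^uD_{34}^vD_{12}^{u'}D_{34}^{v'})&=\phi(u-u')\,\phi(v-v'),\\
\deg(D_{12}^uD_{34}^vD_{14}^{u'}D_{32}^{v'})&=\phi(u+v-u'-v').
\end{align*}
The first formula and the contour shift of Step~3 show that
\[
\deg(\gamma_1\bar\gamma_1)=\Big(\iint g(u)\overline{g(u')}\,\phi(u-u')\,du\,du'\Big)^2\le Ce^{-2\tau\omega}.
\]
The fourfold convolution of $h$ is $\frac12\pi^{3/2}e^{-t^2/4}$, so the second formula shows that
\[
\deg(\gamma_1\bar\gamma_2)=\tfrac12\pi^{3/2}\,\Phi(\omega),\qquad\text{where}\quad\Phi(\omega):=\int e^{\ii\omega t}e^{-t^2/4}\phi(t)\,dt .
\]
The function $\Phi$ is real and even. Choosing $\theta=e^{-\tau\omega/3}$, we conclude from \eqref{eq:main} and \eqref{eq:cost} that
\[
|\Phi(\omega)|\le Ce^{-4\tau|\omega|/3}=Ce^{-6\pi|\omega|/5}\qquad\text{for all }\omega\in\RR .
\]
By Fourier inversion, $e^{-t^2/4}\phi(t)$ extends holomorphically to the strip $|\operatorname{Im}t|<6\pi/5$, and hence so does $\phi$. But $\phi(\ii y)=(2\cos(y/2))^q$ for $|y|<\pi$. This vanishes to the non-integer order $q$ as $y\to\pi$, which is impossible for a function holomorphic at $\pi\ii$.
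\end{proof}

\begin{rem}\label{rem:char}
The counterexamples use characteristic zero only through Proposition~\ref{prop:HR}. There, resolution of singularities can be replaced by an alteration and cohomology by numerical equivalence, except that we need $\deg(\gamma_0^2)\ge0$ for primitive classes $\gamma_0$ of codimension two. This is the numerical form of Grothendieck's standard conjecture of Hodge type for fourfolds. The counterexamples thus remain valid over any algebraically closed field over which that conjecture holds. We have no unconditional proof in positive characteristic.
\end{rem}

Every Lorentzian quadratic form is a volume polynomial \cite[Theorem~1.8]{HHMWW}, so there is no counterexample of degree at most two. Our argument needs degree four, and it says nothing about the power $q=0$ of a volume polynomial that is not realizable.

\begin{ques}
Is $f^{(q)}$ a volume polynomial for every cubic volume polynomial $f$ and every $0<q<1$? Is $f^{(0)}$ a volume polynomial for every volume polynomial $f$?
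\end{ques}

\begin{thebibliography}{HMWX26}

\bibitem[BB09]{BB}
J.~Borcea and P.~Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability}, Invent. Math. \textbf{177} (2009), 541--569.

\bibitem[BH20]{BH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[CDH+26]{Corr}
C.~Crowley, C.~Ding, H.~Hu, A.~Kumar, J.~Monta\~no, T.~T.~Nguyen, A.~Shapiro, N.~Solomon, B.~Wang, and J.~Whidden, \emph{Matroid correspondence}, arXiv:2607.13783.

\bibitem[EL24]{EL}
C.~Eur and M.~Larson, \emph{Intersection theory of polymatroids}, Int. Math. Res. Not. IMRN (2024).

\bibitem[ENQ26]{ENQ}
C.~Eur, N.~Nepal, and D.~Qin, \emph{Induced Lorentzian and volume polynomials}, arXiv:2605.05319.

\bibitem[Fra81]{Frank}
A.~Frank, \emph{A weighted matroid intersection algorithm}, J. Algorithms \textbf{2} (1981), 328--336.

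\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GHM+25]{GHMSW}
L.~Grund, J.~Huh, M.~Micha{\l}ek, H.~S\"uss, and B.~Wang, \emph{Linear operators preserving volume polynomials}, arXiv:2506.22415.

\bibitem[HHM+25]{HHMWW}
D.~Huang, J.~Huh, M.~Micha{\l}ek, B.~Wang, and S.~Wang, \emph{Realizations of homology classes and projection areas}, preprint, 2025.

\bibitem[HMWX26]{HMWX}
J.~Huh, M.~Micha{\l}ek, B.~Wang, and J.~Xiao, \emph{Correlation inequalities for volume polynomials}, arXiv:2610.34562.

\bibitem[Huh26]{Huh}
J.~Huh, \emph{Volume polynomials}, arXiv:2601.13249.

\bibitem[Ing71]{Ing}
A.~W.~Ingleton, \emph{Representation of matroids}, Combinatorial Mathematics and its Applications, Academic Press, 1971, 149--167.

\bibitem[KMT07]{KMT}
Y.~Kobayashi, K.~Murota, and K.~Tanaka, \emph{Operations on M-convex functions on jump systems}, SIAM J. Discrete Math. \textbf{21} (2007), 107--129.

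\bibitem[Pos09]{Pos}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), 1026--1106.

\bibitem[Voi02]{Voi}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem[Zen26]{Zeng}
X.~Zeng, \emph{Inequalities for intersection numbers from Hodge--Riemann relations}, arXiv:2611.17841.

\end{thebibliography}

\end{document}
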